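# Generalized Conifolds and Holographic Flows Between Four Dimensional Superconformal Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the type IIB supergravity solutions corresponding to mass deformations of the $\mathcal N=2$ quiver theories, for every ADE type and every choice of masses. Each solution is built on a Ricci-flat Kähler metric on the generalized conifold and starts from $AdS_5\times S^5/\Gamma$. We determine the exceptional masses for which the conifold has no Calabi–Yau cone metric with the expected R-charges. There are none in type E. For all other masses we prove that the solution ends on $AdS_5$ times the base of the conifold, even when the singularity is not isolated.

## 1. Introduction

In the AdS/CFT correspondence [2], a renormalization group flow between conformal theories should be a string background with two anti-de Sitter regions. Klebanov and Witten [3] found that masses for the adjoint fields of the $S^5/\mathbb Z_2$ theory drive it to the theory of D3-branes on the conifold. Gubser, Nekrasov and Shatashvili [1] extended this to every finite $\Gamma\subset SU(2)$. They showed that masses $m$ turn the Higgs branch into a generalized conifold $Y$, fibered by ALE spaces. Their dual pairs assume that $Y$ has a Calabi–Yau cone metric. They also conjectured that a background exists which follows the whole flow.

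The assumption is now known to be a question of K-stability [4]. It is settled in type A [4,5] and for generic masses in types D and E [6,7]. The K-moduli spaces of [8] cover special masses in type D as well.

Less is known about the conjecture. Halmagyi, Pilch and Warner [9] argued that the $A_1$ flow is a Ricci-flat metric on the conifold which approaches $\mathbb C^2/\mathbb Z_2\times\mathbb C$ at infinity. Such a metric was constructed by Conlon and Rochon [10] and by Langlais and Majewski [11], following methods of Li and Székelyhidi [12].

Here we treat all $\Gamma$ and all $m\neq0$. Let $o$ be the apex of $Y$.

**(I)** $Y$ has a Ricci-flat Kähler cone metric with the R-charges of [1] if and only if $m$ is not *exceptional*. Exceptional masses, listed in section 2.2, occur only in types A and D. For them we find the cone to which $Y$ canonically degenerates, and its volume.

**(II)** For every $m$, $Y$ has a complete Ricci-flat Kähler metric with locally bounded potential, smooth in the orbifold sense away from $o$. It is asymptotic to the classical metric of the gauge theory, and its tangent cone at infinity is $\mathbb C^2/\Gamma\times\mathbb C$. With $N$ D3-branes at $o$ it gives a supersymmetric solution which starts from $AdS_5\times S^5/\Gamma$.

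**(III)** If $m$ is not exceptional, the tangent cone at $o$ is the cone of (I). The solution then ends on $AdS_5\times M_5$, where $M_5$ is the base of that cone, and $a_{IR}/a_{UV}=27/32$.

Our main result is the flow given by (II) and (III), which to our knowledge was previously available only for $A_1$. The new parts of (I) are the non-generic masses in type E and the explicit degeneration in type D. A recent preprint [13] constructs complete Ricci-flat metrics with prescribed singular asymptotic cones in great generality. It may overlap with the bare existence statement in (II), and we do not use it. For generic masses, (III) could also be deduced from (II), [6] and Zhang's extension [14] of the Hein–Sun theorem. That theorem requires an isolated singularity, and our proof does not. We do not identify the infrared end for exceptional masses.

Section 2 collects the geometry supplied by the gauge theory. In section 3 we prove (I), and in section 4 we prove (II) and (III). Section 5 compares the exceptional volumes with brane constructions. Section 6 contains conclusions and a conjecture.

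## 2. Gauge theory geometry

### 2.1. The Higgs branch and its Kähler potential

Let $B$ denote the bifundamental fields of the affine ADE quiver with ranks $n_i$, and let $\mu_i(B)$ be the complex moment maps. The masses obey $\sum n_im_i=0$, so $m$ is a vector in the Cartan subalgebra. The space $Y$ consists of pairs $(B,\phi)$ solving the D-term equations and
$$\mu_i(B)=m_i\phi\cdot\mathrm{Id},$$
modulo unitary gauge transformations [1]. Write $Y^*=Y\setminus\{o\}$. The group $\mathbb C^*$ acts by $(B,\phi)\mapsto(\lambda^{1/2}B,\lambda\phi)$. The function $\rho=|B|^2$ is homogeneous of degree one, and the classical Kähler potential is
$$K_{cl}=|\phi|^2+\rho .$$

We may assume $-1\in\Gamma$, so that $\mathbb C^*$ acts with integer weights. Indeed, if $\Gamma=\mathbb Z_n$ with $n$ odd, the conifold $c_+c_-=P(x,\phi)$ doubly covers the $\mathbb Z_{2n}$ conifold $c_+'c_-'=P^2$. After a rescaling of the masses, the explicit formulas of [1] show that $K_{cl}$ pulls back to $K_{cl}$. All our statements then pull back too.

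We use the following consequences of Kronheimer's construction [15]. "Smooth" always means smooth in orbifold charts.

(a) On each fiber of $\phi$, the form $\omega_F=i\partial\bar\partial\rho$ is a hyperkähler ALE orbifold metric. The fiber $\phi=0$ is flat $\mathbb C^2/\Gamma$. The singular points of $X=\{\phi=1\}$ correspond to the irreducible components of the system of roots vanishing on $m$. Their Dynkin diagrams are proper subdiagrams of the finite diagram of $\Gamma$.

(b) Since the fibers are hyperkähler,
$$dV=3i\,d\phi\wedge d\bar\phi\wedge(i\partial\bar\partial\rho)^2$$
is a constant multiple of $i\Omega\wedge\bar\Omega$, where $\Omega$ is the holomorphic three-form. It has degree four.

(c) The form $\omega_c=i\partial\bar\partial\rho$ is a smooth Kähler cone metric on $Y^*$. At regular points it is a Kähler quotient of a submanifold of $B$-space. On $\{\phi\ne0\}=\mathbb C^*\times X$ we have $\rho=|\phi|\kappa$, where $\kappa>0$ is the potential of $X$. At an orbifold point $d\kappa=0$, which gives positivity there.

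Subscripts $F$ and $c$ will refer to $\omega_F$ and $\omega_c$. We have $|\partial\rho|_F^2\le|\partial\rho|_c^2=\rho$.

### 2.2. Equations and exceptional masses

The space $Y$ is a hypersurface of degree $h$, the Coxeter number, in variables $(\phi,x,y,z)$ of weights $(1,\alpha,\beta,h/2)$. Here $\alpha+\beta=1+h/2$ and $2\alpha\beta=|\Gamma|$. We write $X$ as $z^2+f(x,y)=0$ [1,15].

***$A_k$ case.*** The equation is $y^2+z^2=\prod_{i=1}^{k+1}(x-\xi_i\phi)$, and the masses are differences of consecutive $\xi_i$. Let $a$ be the largest multiplicity among the $\xi_i$, and put $b=k+1-a$. We call $m$ exceptional if $a>b$, or if $a=b$ and the $\xi_i$ take at least three values.

***$D_k$ case.*** Here $(\alpha,\beta)=(2,k-2)$ and $m=(t_1,\dots,t_k)$ in the standard basis. With $t=\prod t_i$,
$$f=x\Big(y-\frac tx\Big)^2-\frac1x\prod_i(x+t_i^2). \tag{2.1}$$
Let $j$ be the number of vanishing $t_i$, and put $a=2j-4$, $b=2k-2j$. We call $m$ exceptional if $a\ge b$. For $D_4$ we also include the triality images of these masses, namely those with all $t_i^2$ equal.

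***$E_k$ cases.*** Here $(\alpha,\beta)=(3,4),(4,6),(6,10)$, and $f$ is a monic cubic in $y$. No mass is exceptional.

## 3. Einstein metrics on the base of the cone

The quotient $\Sigma=Y^*/\mathbb C^*$ is a del Pezzo orbifold. It is the union of $X$ and the curve $D=\{\phi=0\}$, with
$$-K_\Sigma=2D,\qquad D^2=4/|\Gamma| .$$
A cone metric with the R-charges of [1] is equivalent to a Kähler–Einstein metric on $\Sigma$. Such a metric exists exactly when $\Sigma$ is K-polystable, and it is then smooth [16]. In that case
$$\mathrm{Vol}(M_5)=\frac{\pi^3}{27}\cdot 8D^2=\frac{32\pi^3}{27|\Gamma|}. \tag{3.1}$$

In type A, $\Sigma$ is K-polystable if and only if the binary form $\prod(x-\xi_i\phi)$ is GIT polystable [5]. This is precisely the non-exceptional condition.

For types D and E we use Zhuang's criterion [17] with the involution $z\to-z$. It states that $\Sigma$ is K-polystable if $A(E)>S(E)$ for every invariant prime divisor $E$ over $\Sigma$. Here $A$ is the log discrepancy and $S$ is the average vanishing order of pluri-anticanonical sections.

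### 3.1. Divisors centered on $D$

The curve $D$ is a sphere with orbifold points of orders $(2,2,k-2)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Thus each point $P\in D$ has order $r_P\le|\Gamma|/4$. If the center of $E$ contains $P$, the adjunction inequality of Abban and Zhuang [18] gives
$$\frac{A(E)}{S(E)}\ge\min\Big\{\frac1{S(D)},\ \frac{1/r_P}{S_P}\Big\},$$
where
$$S(D)=\frac14\int_0^2(2-u)^2du=\frac23,\qquad S_P=\frac{D^2}{4}\int_0^2(2-u)^2du=\frac{8}{3|\Gamma|}.$$
Both entries of the minimum are at least $3/2$.

### 3.2. An inequality in the affine part

Now suppose the center of $E$ meets $X$, and let $v$ be the restriction of $\mathrm{ord}_E$ to $\mathbb C(x,y)$. Let $V_\ell$ be the space of polynomials in $x,y$ of weighted degree at most $\ell$. The sections of $\mathcal O(\ell)$ are $V_\ell\oplus zV_{\ell-h/2}$, and an invariant valuation respects this splitting. Hence
$$A(E)=A(v)-\tfrac12v(f),\qquad S(E)=2s(v).$$
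Here $A(v)$ is the log discrepancy on $\mathbb C^2$. The number $s(v)$ is the limit of $\sum v(e_i)/(\ell\dim V_\ell)$ over bases $e_i$ of $V_\ell$ adapted to $v$.

The spaces $V_\ell$ are preserved by translations and by $y\to y-g(x)$ with $\deg g\le\beta/\alpha$. Use any such coordinates whose origin lies in the center of $v$. We claim that
$$s(v)\le\frac13\left[\frac{A(v)-v(y)}{\alpha}+\frac{v(y)}{\beta}\right]. \tag{3.2}$$

As in [18], choose a basis adapted both to $v$ and to a monomial order. The initial terms of the $e_i$ then run through all monomials of $V_\ell$. So $G=\prod e_i$ has initial term $x^Iy^J$, where $I\ge J$ and
$$\frac{(I,J)}{\ell\dim V_\ell}\to\Big(\frac1{3\alpha},\frac1{3\beta}\Big).$$
A one-parameter subgroup degenerates $Gy^{I-J}$ to $(xy)^I$. By semicontinuity [19], the log canonical threshold of $Gy^{I-J}$ at the origin is at least $1/I$. Therefore $v(G)+(I-J)v(y)\le IA(v)$, and (3.2) follows in the limit.

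By (3.2), the inequality $A(E)>S(E)$ follows from
$$c\,v(f)-e\,v(y)<A(v),\qquad c=\frac{3\alpha}{6\alpha-4}<1,\quad e=\frac{4c}{3}\Big(\frac1\alpha-\frac1\beta\Big)\ge0. \tag{3.3}$$
At a point where the curve $f=0$ is smooth or absent, (3.3) holds because $v(f)\le A(v)$.

At a singular point, $f$ has an ADE singularity with some Coxeter number $h'$. Let $w$ be its standard monomial valuation, normalized by $w(f)=h'$ and $A(w)=1+h'/2$. It suffices to check (3.3) for $v=w$. To see this, pull back $c\{f=0\}-e\{y=0\}$ crepantly to the weighted blowup defined by $w$. The exceptional curve and the strict transform of $f=0$ cross normally in orbifold charts. The latter has coefficient $c<1$, and the strict transform of $y=0$ has non-positive coefficient. So all log discrepancies are positive once that of the exceptional curve is.

We are left with one numerical condition at each singular point of $X$:
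$$\mathcal N:=\frac{1+h'/2-w(y)}{\alpha}+\frac{w(y)}{\beta}<\frac32 . \tag{3.4}$$
Since $\alpha\le\beta$, a lower bound on $w(y)$ gives an upper bound on $\mathcal N$.

### 3.3. Checking the singular points

***$E_k$ cases.*** Using only $w(y)\ge0$, condition (3.4) holds when $h'<3\alpha-2$. This bound is $7$, $10$, $16$ for $E_6,E_7,E_8$. Four proper subdiagrams remain.

In each of them $f$ has multiplicity three, and its cubic part has a repeated linear factor. That factor is not $x$, because $f$ is a monic cubic in $y$. After a linear shift we may take it to be $y$. The two local weights differ by a factor of at most two, so $w(y)$ is at least the larger weight. This gives:

| singularity | local weights | bound on $\mathcal N$ |
|---|---|---|
| $D_5\subset E_6$ | $(2,3)$ | $17/12$ |
| $D_6\subset E_7$ | $(2,4)$ | $7/6$ |
| $E_6\subset E_7$ | $(3,4)$ | $17/12$ |
| $E_7\subset E_8$ | $(4,6)$ | $19/15$ |

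All four are below $3/2$.

***$D_k$ case.*** By (2.1), a singular point with $x=x_0\ne0$ has type $A_{r-1}$, where $r$ of the numbers $-t_i^2$ equal $x_0$. The coordinates $(x-x_0,\,y-t/x)$ have weights $(1,r/2)$. We may subtract from $y$ the Taylor polynomial of $t/x$ of degree $\lfloor k/2\rfloor-1$. This gives $w(y)\ge\min(r/2,\lfloor k/2\rfloor)$.

If $r=k$ is odd, then
$$\mathcal N\le\frac34+\frac{k-1}{2k-4}\le\frac{17}{12}.$$
Otherwise $\mathcal N\le\frac12+\frac r{2k-4}$. This is below $3/2$ except when $r=k=4$, which is exceptional.

Singular points with $x=0$ require $j\ge2$. Then $f=xy^2-x^{j-1}U(x)$ with $U(0)\ne0$. For $j=2$ they are nodes, and $\mathcal N\le1$. For $j\ge3$ the weights are $(2,j-2)$, and
$$\mathcal N=1+\frac{j-2}{k-2}.$$
This is below $3/2$ exactly when $a<b$.

Thus $\Sigma$ is K-polystable for every non-exceptional mass.

### 3.4. The exceptional masses

Consider the toric cone
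$$C_{a,b}:\quad y^2+z^2=\tilde x^{\,a}\phi^{\,b}.$$
Give $\tilde x$ and $\phi$ the weights $p=(1+\epsilon)/2$ and $q=(1-\epsilon)/2$, and give $y,z$ the weight $(ap+bq)/2$.

***$A_k$ case.*** Shift $x$ so that the most repeated $\xi_i$ vanishes, and set $\tilde x=x$. For $\epsilon>0$ the initial form of the equation of $Y$ defines $C=C_{a,b}$.

***$D_k$ case.*** For $D_4$, first use triality to arrange $j=3$. Substitute $x=\tilde x^2$ and $z\to\tilde xz$. For $\epsilon>0$ the initial form is $z^2+xy^2=x^{j-1}\phi^{\,b}$, up to a constant. It defines $C=C_{a,b}/\mathbb Z_2$, where $\mathbb Z_2$ reverses $\tilde x$ and $z$.

In both cases put $\Lambda=(a-b)/(a+b)$. The normalized volume of these weights is
$$\widehat{\mathrm{vol}}=\frac{4(a+b)}{|\Gamma|\,pq\,(ap+bq)}=\frac{32}{|\Gamma|(1-\epsilon^2)(1+\Lambda\epsilon)}. \tag{3.5}$$
A toric cone has a Calabi–Yau cone metric for the unique Reeb vector of minimal volume [20]. By uniqueness, that vector is symmetric under $y+iz\leftrightarrow y-iz$, so it minimizes (3.5). The torus-invariant metrics form an affine space, so one of them is $\mathbb Z_2$-invariant.

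The minimum is at $\epsilon=\Lambda/(1+R)$, where $R=\sqrt{1+3\Lambda^2}$. Since $\mathrm{Vol}(M_5)=\pi^3\widehat{\mathrm{vol}}/27$ and central charges are inversely proportional to volumes [28],
$$\frac{a_C}{a_{UV}}=\frac{3(R+2)^2}{16(R+1)}. \tag{3.6}$$

A degeneration to a K-polystable cone computes the minimal normalized volume, and that cone is unique [21]. So $C$ is the canonical degeneration of $Y$.

If $a>b$, the weights of [1], which have $\epsilon=0$, do not minimize the volume. Hence $\Sigma$ is unstable. If $a=b$, then $\Sigma$ is semistable but is not isomorphic to its polystable degeneration. In type A this follows from [5]. In type D it holds because $C$ is singular along a curve in $\phi=0$ and $Y$ is not. In neither case does the cone metric assumed in [1] exist. This proves (I).

## 4. Supergravity and the flow

We seek a plurisubharmonic function $K=|\phi|^2+\Psi$ with $(i\partial\bar\partial K)^3=dV$. Expanding the cube gives
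$$\mathcal M(\Psi):={\det}_F\Psi+Q\,{\det}_c\Psi=1,\qquad Q=\omega_c^3/dV. \tag{4.1}$$
The determinants are those of $i\partial\bar\partial\Psi$ relative to $\omega_F$ and $\omega_c$. The function $Q$ is smooth, positive and homogeneous of degree $-1$. Thus $K_{cl}$ misses the equation by $Q=O(\rho^{-1})$. Below, $\Delta$ denotes the trace of $i\partial\bar\partial$, and $C$ denotes constants.

### 4.1. Correcting the classical potential

We first construct a smooth $U(1)$-invariant function $u=O(\log\rho)$. It vanishes for $\rho\le1$, and for $\rho\ge1$ it satisfies
$$|i\partial\bar\partial u|_F\le C\rho^{-1},\qquad|i\partial\bar\partial u|_c\le C\rho^{-1/2},\qquad|\Delta_Fu+Q|\le C\rho^{-7/6}. \tag{4.2}$$

On the flat fiber $\phi=0$ we have $\Delta_F\log\rho=1/\rho$. By solving a Poisson equation on $D$, we find a constant $c_0$ and a function $g_0$ on $D$ with $\Delta_F(g_0-c_0\log\rho)=-Q$ on that fiber. Extend $g_0$ smoothly to $\Sigma$ and put
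$$u_0=g_0-c_0\log\rho,\qquad \mathcal E=\Delta_Fu_0+Q.$$
Then $\rho\mathcal E$ is a smooth function on $\Sigma$ vanishing along $D$. Since $|\phi|/\rho=1/\kappa$, the restriction of $\mathcal E$ to $X$ is $O(\kappa^{-2})$, with the corresponding decay of derivatives.

The standard theory of the Laplacian on ALE spaces gives a function $g$ on $X$ with $\Delta g=-\mathcal E$ and $\nabla^lg=O(\kappa^{-(1+l)/2})$. Regard $g$ and $\kappa=\rho/|\phi|$ as $\mathbb C^*$-invariant functions on $\{\phi\ne0\}$. Let $\chi$ be a cutoff function of $\kappa\rho^{-1/3}$, equal to $1$ below $1$ and to $0$ above $2$.

Homogeneity gives $|\partial\phi|_c\le C\rho^{1/2}$, and $\kappa$ is bounded below. Hence
$$i\partial\bar\partial\kappa\le C\kappa^3\rho^{-1}\omega_c,\qquad|\partial\chi|_c^2+|i\partial\bar\partial\chi|_c\le C\kappa^2\rho^{-1},\qquad|\partial\chi|_F^2+|i\partial\bar\partial\chi|_F\le C\rho^{-1}.$$
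The first bound compares the pulled-back metric of $X$ with $\omega_c$. It follows that
$$|i\partial\bar\partial(\chi g)|_c\le C\kappa^{3/2}\rho^{-1},\qquad|i\partial\bar\partial(\chi g)|_F\le C\kappa^{-1/2}\rho^{-1}.$$
The first of these is $O(\rho^{-1/2})$ on the support of $\chi$. The error $\mathcal E+\Delta_F(\chi g)$ vanishes where $\kappa\le\rho^{1/3}$. Elsewhere it is $O(\kappa^{-1/2}\rho^{-1})=O(\rho^{-7/6})$. So $u=u_0+\chi g$, cut off between $\rho=1$ and $\rho=2$, satisfies (4.2).

### 4.2. Barriers

For a large constant $A$, define $\tau(\rho)=A\rho^{-7/6}$ and
$$\rho_-=\rho-\int_\rho^\infty\big(\sqrt{1+\tau(\rho')}-1\big)d\rho',\qquad\rho_+=\rho+A\rho^{-1/6},\qquad K_\pm=|\phi|^2+\rho_\pm+u.$$
Then $K_-\le K_+$ and $K_+-K_-=O(\rho^{-1/6})$ at infinity. The function $K_-$ is bounded near $o$.

For any function $G(\rho)$, the eigenvalues of $i\partial\bar\partial G$ relative to $\omega_c$ are $G',G',G'+\rho G''$. On a fiber they are $G'$ and $G'+|\partial\rho|_F^2G''$. The constants $C$ below do not depend on $A$.

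***Lower barrier.*** For $G=\rho_-$ we have
$$G'=\sqrt{1+\tau},\qquad G'+\rho G''=\frac{1+5\tau/12}{\sqrt{1+\tau}}.$$
Therefore
$$i\partial\bar\partial\rho_-\ge\tfrac5{12}\sqrt{1+\tau}\,\omega_c,\qquad{\det}_c\rho_-\ge1,\qquad{\det}_F\rho_-\ge1+\tfrac5{12}\tau .$$
The fiber eigenvalues differ from $1$ by at most $\tau/\sqrt{1+\tau}$.

For $\rho\le1$ this already shows that $K_-$ is a subsolution. For $\rho\ge1$, the quantity $\delta=(\rho(1+\tau))^{-1/2}$ tends to zero uniformly as $A\to\infty$. By (4.2), $i\partial\bar\partial(\rho_-+u)\ge(1-C\delta)\,i\partial\bar\partial\rho_->0$, and
$$\mathcal M(\rho_-+u)\ge1+\tfrac5{12}\tau+\Delta_Fu-C\delta\tau-C\rho^{-2}+Q(1-C\rho^{-1/2}).$$
The right side is at least $1+(\frac5{12}-C\delta)\tau-C\rho^{-7/6}$, which exceeds $1$ for large $A$.

***Upper barrier.*** We show that $\mathcal M(\rho_++u)<1$ wherever $i\partial\bar\partial K_+\ge0$. At such a point
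$$0\le\Delta_F(\rho_++u)\le2+\Delta_Fu-\tfrac5{36}\tau .$$
This forces $\tau\le C$, so $\rho$ is large when $A$ is large. The arithmetic–geometric mean inequality then gives
$${\det}_F(\rho_++u)\le1+\Delta_Fu-\tfrac5{144}\tau+C\rho^{-2}.$$
Also ${\det}_c(\rho_++u)\le1+C\tau+C\rho^{-1/2}$. Together these give
$$\mathcal M(\rho_++u)\le1-\Big(\tfrac5{144}-\frac C\rho\Big)\tau+C\rho^{-7/6}<1.$$

### 4.3. The metric and its ultraviolet end

Let $K$ be the upper envelope of the plurisubharmonic subsolutions of (4.1) lying between $K_-$ and $K_+$. It is $U(1)$-invariant. It is bounded near $o$, because plurisubharmonic functions extend across $o$ and obey the maximum principle.

Perron's argument shows that $K$ is a solution. On a ball in an orbifold chart, solve the Dirichlet problem with continuous boundary values that decrease to $K$ and lie below $K_+$ [22]. These solutions are also viscosity solutions [22], so by section 4.2 they stay below $K_+$. Their limit is a solution which dominates $K$, and it equals $K$ by maximality. Hence
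$$K=|\phi|^2+\rho+u+O(\rho^{-1/6}). \tag{4.3}$$
By the comparison principle, $K$ is the only locally bounded solution with these asymptotics.

***Smoothness at infinity.*** We use Savin's theorem [23]: a viscosity solution sufficiently close in $L^\infty$ to a smooth strictly plurisubharmonic solution is smooth on a smaller ball, and is close to it in every $C^l$.

Near a point of $\{\rho=1\}$ with $\phi=\phi_0$, choose coordinates $(\phi,z_1,z_2)$ in which $\Omega$ is constant. For large $L$ put $\zeta=L^{1/2}(\phi-\phi_0)$, and let $L$ act through $\mathbb C^*$. By (4.3), up to a pluriharmonic function,
$$L^{-1}K\circ L=|\zeta|^2+\rho(\phi_0,z)+o(1)$$
on a ball of fixed size in $(\zeta,z)$. The first two terms solve the rescaled equation exactly.

Apply Savin's theorem to the continuous solutions used above. It follows that $K$ is smooth for large $\rho$. Since $K_{cl}$ has the same rescaled limit, the metrics of $K$ and $K_{cl}$ agree asymptotically, with all derivatives at the scale $\rho^{1/2}$. In particular the metric is complete at infinity.

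Shrinking lengths in the classical metric by a factor $L$ is the same as replacing $m$ by $m/L$. As $L\to\infty$ it converges smoothly to $\mathbb C^2/\Gamma\times\mathbb C$ away from the line $B=0$. A thin tube around that line gives no shortcuts, since $\phi$ and $|B|$ are 1-Lipschitz for the classical metric. So this cone is the tangent cone at infinity.

***Smoothness on $Y^*$.*** On a distant annulus, take a regularized maximum of $K$ and $M\log(1+\rho^2)-M'$, for a large integer $M$ and a suitable $M'$. Continue outward with the second function. This defines a current $\tilde\omega$ with bounded potentials on the weighted projective closure $\bar Y$. Its volume form is $dV$ near $o$, and is smooth and positive elsewhere.

The weighted blowup of $\bar Y$ at $o$ is an orbifold. There the class of $\tilde\omega$ is semi-ample, and becomes Kähler after subtracting a small multiple of the exceptional divisor. The volume form vanishes only along that divisor. The bounded solution of such a Monge–Ampère equation is unique and is a smooth Kähler metric off the divisor [24]. The proof uses maximum principle estimates that apply unchanged in orbifold charts. Thus $K$ is smooth and Ricci-flat on $Y^*$.

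***Analysis across the apex.*** Fu, Guo and Song [25] prove the following for a projective klt threefold. A singular Kähler metric with $L^p$ volume density, $p>1$, and Ricci current bounded below defines a non-collapsed RCD space homeomorphic to the threefold. This applies to $\tilde\omega$.

The RCD condition is local [26], so $(Y,K)$ is an RCD space. Its Bochner inequality holds as an inequality of measures [26], so the point $o$ carries no negative curvature. Since $Y^*$ is Ricci-flat, $Y$ is $\mathrm{RCD}(0,6)$, and it has Euclidean volume growth.

We may therefore use the following standard estimates [26]. Balls of radius $r$ have volume comparable to $r^6$. Bounded solutions of $\Delta G=\text{const}$ extend across $o$, which has zero capacity. Non-negative solutions obey the Harnack and gradient estimates, and hence
$$|\nabla G|^2\le CG. \tag{4.4}$$
For harmonic $G$, the supremum of $|\nabla G|^2$ on a ball is bounded by $C$ times its average on the doubled ball.

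### 4.4. The infrared end

Assume now that $m$ is not exceptional. By (I) there is a cone potential $K_*$ of degree $4/3$ with $(i\partial\bar\partial K_*)^3=dV$. Use $t=\frac32\log K_*$ as a coordinate along the rays of the cone. Then $\theta=i\partial\bar\partial t$ is the Kähler–Einstein form on $\Sigma$. Let $\nu$ be the probability measure proportional to $\theta^2$.

Normalize $K(o)=0$, and let $\sigma=K_t$ be the moment map of the R-symmetry. Along each ray $K$ is strictly convex in $t$ and is bounded as $t\to-\infty$. So $K$ and $\sigma$ are positive on $Y^*$, and $\sigma$ increases from $0$ to $\infty$. Convexity also shows that $\sigma$ is bounded near $o$. Since $dV$ scales as $e^{2t}$,
$$\Delta K=3,\qquad\Delta\sigma=2,\qquad|\partial\sigma|^2=K_{tt}.$$

***Reduction to $\Sigma$.*** We use the Legendre transform familiar for Kähler metrics with a circle action [27]. Let $t=T(\sigma,\cdot)$ describe the level sets of $\sigma$, and put $U=\sigma T-K$. Then $U_\sigma=T$ and $U_{\sigma\sigma}=1/K_{tt}$. The reduced Kähler form on $\Sigma$ is $\omega_\sigma=\sigma\theta-i\partial\bar\partial U$.

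For the cone, $T_*=\frac32\log\frac{3\sigma}2$ and $U_*=\sigma T_*-\frac32\sigma$. Define
$$s=\log\sigma,\qquad w=e^{2(T-T_*)},\qquad\psi=-\frac{2(U-U_*)}{\sigma}.$$
Equation (4.1) becomes $K_{tt}\,\omega_\sigma^2=\frac23\sigma^3w\,\theta^2$. Let $\mathrm{MA}(\psi)$ be the probability measure proportional to $(\theta+\frac i2\partial\bar\partial\psi)^2$. With a dot for $d/ds$, we obtain
$$\mathrm{MA}(\psi)=\frac{2\sigma}{3K_{tt}}\,w\nu=\Big(w+\frac{\dot w}3\Big)\nu,\qquad w=e^{-\psi-\dot\psi},\qquad\dot\psi=3-\frac{2K}\sigma. \tag{4.5}$$
Integrate the first equation over $\Sigma$. Since $\sigma^3w\to0$ as $\sigma\to0$, we get $\int w\nu=1$ for all $s$. The volume of $\{\sigma\le\sigma_0\}$ is a fixed multiple of $\sigma_0^3$, because $\int\omega_\sigma^2\propto\sigma^2$.

***A bound on $\dot\psi$.*** By (4.4), $\sqrt\sigma$ and $\sqrt K$ are Lipschitz. The set $\{\sigma\le\sigma_0\}$ is connected and contains $o$. Its $\sqrt{\sigma_0}$-neighborhood lies in $\{\sigma\le C\sigma_0\}$, which can hold only a bounded number of disjoint balls of radius $\sqrt{\sigma_0}$. Its diameter is therefore at most $C\sqrt{\sigma_0}$.

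Thus $\sigma$ is comparable to $d^2$, where $d$ is the distance to $o$. Since $K\le Cd^2$, the function $\dot\psi$ is bounded.

***A monotone quantity.*** Let $E$ be the Monge–Ampère energy, so that $\dot E=\int\dot\psi\,\mathrm{MA}(\psi)$. Define
$$\mathcal F(s)=-E(\psi)+\frac13\int\dot\psi\,w\nu-\frac43\int e^{-\psi}\nu .$$
By (4.5), $\ddot\psi=-\dot\psi-\dot w/w$. Since $\int\dot w\,\nu=0$, this gives $\int\ddot\psi\,w\nu=-\int\dot\psi\,w\nu$. The terms containing $\dot\psi\dot w$ cancel in $\dot{\mathcal F}$, and we find
$$\dot{\mathcal F}=\frac43\int\dot\psi\,\big(e^{\dot\psi}-1\big)\,w\nu\ \ge0. \tag{4.6}$$

Because $\dot\psi$ is bounded, $\mathcal F$ differs by a bounded amount from the Ding functional
$$\mathcal D(\psi)=-E(\psi)-\log\int e^{-\psi}\nu .$$
The Kähler–Einstein metric minimizes $\mathcal D$ [24], so $\mathcal F$ is bounded below. Therefore
$$\sup_{s\le0}\mathcal D(\psi)<\infty,\qquad\int_{-\infty}^0\varepsilon(s)^2ds<\infty,\qquad\text{where }\ \varepsilon^2=\int\dot\psi^2w\nu. \tag{4.7}$$

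***Uniform decay.*** The function $\Theta=K-\frac32\sigma=-\frac12\sigma\dot\psi$ is harmonic, vanishes at $o$, and satisfies $|\nabla\Theta|\le C\sqrt\sigma$. On the level set $\sigma=\sigma_0$, the coarea formula and (4.5) give
$$\int\frac{dA}{|\nabla\sigma|}=C\sigma_0^2,\qquad\int\Theta^2|\nabla\sigma|\,dA=C\sigma_0^5\,\varepsilon^2 .$$
By Green's formula and the Cauchy–Schwarz inequality,
$$\int_{\sigma\le\sigma_0}|\nabla\Theta|^2\le C\sqrt{\sigma_0}\int_{\sigma=\sigma_0}|\Theta|\,dA\le C\sigma_0^4\,\varepsilon .$$
By (4.7), each unit interval of $s$ contains a level at which $\varepsilon$ is small, and these values tend to zero as $s\to-\infty$. The mean value inequality now gives $|\nabla\Theta|=o(d)$, and so $\Theta=o(d^2)$.

Since $\Theta_t=\sigma-\frac32K_{tt}$, we conclude that $\dot\psi\to0$ and $K_{tt}/\sigma\to\frac23$ uniformly. Hence
$$\mathrm{MA}(\psi)=(1+o(1))\,e^{-\psi}\nu\qquad(s\to-\infty). \tag{4.8}$$

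***Convergence.*** On a Kähler–Einstein Fano variety with klt singularities, $\mathcal D$ is coercive modulo the connected automorphism group [29]. Take any sequence $s_l\to-\infty$. By (4.7), after applying automorphisms, the $\psi(s_l)$ have bounded energy. Equation (4.8) is preserved by these automorphisms.

The functions $e^{-\psi(s_l)}$ are then precompact in $L^2$ [24]. By the stability theorem for Monge–Ampère equations [24], a subsequence of the $\psi(s_l)$ converges uniformly to a Kähler–Einstein potential. This potential is unique up to automorphisms [24], so we may take the limit to be zero. Since $\dot\psi\to0$, the convergence holds on any bounded interval around $s_l$.

The automorphisms lift to $Y$, preserving $dV$ and commuting with $\mathbb C^*$. By (4.5),
$$T-T_*=-\tfrac12(\psi+\dot\psi),\qquad K=\tfrac12(3-\dot\psi)\sigma .$$
So $K/K_*\to1$ on the corresponding annuli. Savin's theorem upgrades this to smooth convergence of the rescaled metrics on compact subsets of $Y^*$. The omitted inner regions have small diameter, because $\sigma$ is comparable to $d^2$. Every tangent cone at $o$ is therefore the cone $(Y,K_*)$.

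### 4.5. Adding the D3-branes

Return to an arbitrary $m\neq0$. Let $\mathcal G$ be the minimal positive Green's function of the Riemannian Laplacian with pole at $o$, and put $H=16\pi^4g_s\alpha'^2N\mathcal G$. The fields
$$ds^2=H^{-1/2}dx_{1,3}^2+H^{1/2}ds_Y^2,\qquad F_5\propto(1+*)\,dH^{-1}\wedge dx^{0123},$$
with constant dilaton, solve type IIB supergravity and preserve four supercharges [28].

On an $\mathrm{RCD}(0,6)$ space with Euclidean volume growth, the heat kernel obeys Gaussian bounds and converges under rescaling to the heat kernel of a tangent cone [26]. Integrating over time shows that $\mathcal G$ exists, and that at either end
$$d^4H\to\frac{4\pi^4g_s\alpha'^2N}{\mathrm{Vol}(\text{base of the tangent cone})}.$$
Elliptic regularity makes this convergence smooth wherever the metrics converge smoothly.

The solution therefore approaches $AdS_5\times S^5/\Gamma$ as $d\to\infty$. For non-exceptional masses it approaches $AdS_5\times M_5$ as $d\to0$, and (3.1) gives $a_{IR}/a_{UV}=27/32$. This completes the proofs of (II) and (III).

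## 5. Comparison with branes

In the T-dual description of type A, the $\xi_i$ are the slopes of $k+1$ NS5-branes on a circle [1,30]. Instability sets in when more than half of them are parallel. The cone $C_{a,b}$ describes $a$ branes of one slope and $b$ of another, and its gauge theory is known [30].

That theory has $a$ pairs of bifundamentals of R-charge $p$ and $b$ pairs of R-charge $q$. It also has $a-1$ adjoints of R-charge $2q$ and $b-1$ of R-charge $2p$. With $p+q=1$, at large $N$,
$$\frac{\mathrm{Tr}\,R^3}{N^2}=a+b-2aq^3-2bp^3+(a-b)(q-p)^3=6pq\,(ap+bq).$$
The trial central charge $\frac9{32}\mathrm{Tr}\,R^3$ is thus inversely proportional to (3.5), and maximizing it reproduces (3.6). For $(a,b)=(2,1)$ the ratio is $\sqrt3/2$, the known value for the suspended pinch point.

It was expected in [1] that operator dimensions would remain fixed as some of the masses are turned off. Result (I) gives the exact range in which the geometry supports this expectation.

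## 6. Conclusions and conjectures

The supergravity background conjectured in [1] exists for every ADE quiver and every choice of masses. It ends on the proposed infrared geometry for all non-exceptional masses, which include every mass in type E. For exceptional masses that geometry does not exist. As at the orbifold point, supergravity must be supplemented by twisted modes near collapsed two-cycles.

The solution also supplies a radial coordinate for the flow, which was left open in [1]. By the Bishop–Gromov inequality,
$$a(r)=\frac{\pi^3N^2\,r^6}{24\,\mathrm{Vol}\,B(o,r)}$$
is non-decreasing in $r$ and interpolates between $a_{IR}$ and $a_{UV}$.

For exceptional masses we conjecture that the tangent cone at $o$ is the cone $C$ of section 3.4, so that $a_{IR}$ is given by (3.6). This would follow from an extension of the Donaldson–Sun theory [21] to the metrics constructed here. We have not proved it.
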